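\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CO}[1][1]{C^{#1}_\Omega(K)}
\newcommand{\Cr}[1][1]{C^{#1}(\R^d|K)}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rmk}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Cor}[Def]{Corollary}

\title[A converse to Whitney's theorem]{A converse to Whitney's theorem on functions differentiable up to the boundary}
\author{Claude}
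\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize, by a condition on the lengths of paths, the open sets $\Omega\subseteq\R^d$ for which every function that is continuously differentiable up to the boundary has an extension in $C^1(\R^d)$. Nothing is assumed about the dimension, the topology or the boundary. The property turns out to be bi-Lipschitz invariant, and it implies extendability in all higher orders. We also characterize the compact sets with $C^1(K)=C^1(\R^d|K)$, which answers a question of Frerick, Loosveldt and Wengenroth. The main tool is a decomposition of Smirnov type inside a prescribed family of paths.
\end{abstract}

\maketitle

\section{Introduction}

A function whose derivatives have continuous boundary values need not be the restriction of a differentiable function on the whole space. Whether this can happen depends on the shape of the domain, and our aim is to say exactly how. Let $\Omega\subseteq\R^d$ be a bounded open set with closure $K$ (unbounded sets are treated in Remark~\ref{rmk:unbounded}). For $m\in\N\cup\{\infty\}$ we consider
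\begin{align*}
\CO[m]&=\{f\in C^m(\Omega): \text{all $\partial^\alpha f$ with $|\alpha|\le m$ extend continuously to $K$}\},\\
\Cr[m]&=\{f|_K: f\in C^m(\R^d)\},
\end{align*}
both as spaces of functions on $K$. The first one is often called $C^m(\overline\Omega)$. If $\Omega$ is the interior of $K$, then $\CO$ is the space $C^1_{\inte}(K)$ of \cite{FLW20}.

Whitney \cite{Whi34b} showed in 1934 that the two spaces coincide if $\Omega$ is \emph{Whitney regular}, which means that its inner distance is at most a constant times the euclidean one. How far this hypothesis is necessary is known as Whitney's problem or conjecture, see \cite{Zob98,Zob99}. It has mostly been studied for bounded instead of continuous derivatives. In that setting the case $m=1$ is easy, because the inner distance from a point is itself an admissible function. For $m\ge2$, Zobin proved that Whitney regularity is necessary for finitely connected planar domains \cite{Zob99} but not in general \cite{Zob98}. Shvartsman and Zobin \cite{SZ16} treated derivatives in $L^p$, $p>2$, on simply connected planar domains.

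For continuous derivatives, already the case $m=1$ is delicate. Frerick, Loosveldt and Wengenroth \cite[Section 5]{FLW20} gave an example with $C^1_{\inte}(K)=C^1(\R^2|K)$ whose interior is not Whitney regular, and they found a necessary condition and a different sufficient one. They also studied a third space, which makes sense for every compact set $K$. It consists of the functions $f$ for which there is a continuous $df:K\to\R^d$ such that, at each $x\in K$,
\[
f(y)=f(x)+\la df(x),y-x\ra+o(|y-x|)\quad\text{as $y\to x$ in $K$},
\]
and it is denoted by $C^1(K)$. For $K=\overline\Omega$ we have
\begin{equation}\label{eq:three}
\Cr\subseteq C^1(K)\subseteq\CO .
\end{equation}
It is shown in \cite{FLW20} that the first inclusion has dense range, and the sets for which it is an isomorphism of normed spaces are determined. The characterization of the equality $C^1(K)=\Cr$ itself is left open there for $d\ge 2$.

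In this paper we characterize all three possible equalities in \eqref{eq:three}, in every dimension. Whitney's condition has to be changed in one respect only, namely in the paths that are allowed. Let $\Gamma_\Omega$ be the smallest family of rectifiable paths in $K$ which contains those in $\Omega$ and is stable under restriction, reparametrization, concatenation, and uniform limits of sequences of bounded length. Our main result, Theorem~\ref{thm:main}, is the following.

\begin{quote}
\emph{The equality $\CO=\Cr$ holds if and only if there are $C,\delta>0$ such that any $x,y\in K$ with $|x-y|<\delta$ are joined by a path in $\Gamma_\Omega$ of length at most $C|x-y|$. In this case $\CO[m]=\Cr[m]$ for all $m\in\N\cup\{\infty\}$.}
\end{quote}

This determines the open sets on which the conclusion of Whitney's theorem holds in all orders. (We do not characterize the equality for a single $m\ge2$, which, in view of Zobin's examples, should be a different problem.) One consequence is that the $C^1$-extension property is invariant under bi-Lipschitz maps, although such maps do not preserve differentiability. The family $\Gamma_\Omega$ is built by a transfinite iteration, and some complexity of this kind is unavoidable: the compact sets with $C^1_{\inte}(K)=C^1(\R^2|K)$ do not form a Borel set.

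The difficulty lies in the necessity. From the absence of short paths one has to produce a function whose derivative is continuous on $K$. Smoothing a distance function inside $\Omega$ gives no such continuity, and Example~\ref{ex:lip} shows that the obstacle is real: the corresponding problem for continuous functions with bounded derivatives has a different answer. We therefore argue by duality. As in the density theorem of \cite{FLW20}, this leads to vector measures whose divergence is a measure. Smirnov \cite{Smi94} decomposed these into paths without cancellation, but his theorem does not say which paths occur. We prove that, for a superposition of paths from a family such as $\Gamma_\Omega$, the cancellation can be removed \emph{without leaving the family}. The proof switches between the given paths at random.

Section 2 introduces the families of paths, and Section 3 contains the decomposition theorem. In Section 4 we deduce a formula for the length of shortest paths and decide when $\Cr$ is dense in $\CO$. The three characterizations are proved in Section 5, and the last section contains the two examples just mentioned.

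\section{Path systems}

Throughout, $K\subseteq\R^d$ is compact, and $K=\overline\Omega$ whenever $\Omega$ is mentioned. By a \emph{path} we always mean a continuous map $\gamma:[a,b]\to K$ of finite length $L(\gamma)$. We write $\|\cdot\|_K$ for the uniform norm.

\begin{Def}
A \emph{path system} on $K$ is a family $\Gamma$ of paths which contains the constant ones and has the following properties.
\begin{enumerate}[(P1)]
\item If $\varphi$ is a continuous monotone map from a compact interval into the domain of $\gamma$, then $\gamma\in\Gamma$ implies $\gamma\circ\varphi\in\Gamma$. If $\varphi$ is onto, the converse holds as well.
\item If $\gamma_1,\gamma_2\in\Gamma$ and $\gamma_2$ begins where $\gamma_1$ ends, their concatenation is in $\Gamma$.
\item If $\gamma_n\in\Gamma$ converge uniformly to $\gamma$ and $\sup_n L(\gamma_n)<\infty$, then $\gamma\in\Gamma$.
\end{enumerate}
\end{Def}

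All paths in $K$ form a path system $\Gamma_K$. We define $\Gamma_\Omega$ as the intersection of all path systems on $K$ which contain the paths in $\Omega$. Each of the three operations involves only countably many paths, so every member of $\Gamma_\Omega$ appears at some countable ordinal when they are iterated.

A path system defines a distance with values in $[0,\infty]$,
\[
\varrho_\Gamma(x,y)=\inf\{L(\gamma):\gamma\in\Gamma\text{ joins $x$ to $y$}\}.
\]
A finite infimum is attained, by (P1), (P3) and the Arzel\`a--Ascoli theorem. The distances of $\Gamma_K$ and $\Gamma_\Omega$ are denoted by $\varrho_K$ and $\varrho_\Omega$. Note that $\varrho_\Omega$ can be much smaller than the inner distance of $\Omega$. A path system can be recovered from its distance.

\begin{Prop}\label{prop:recover}
Let $\Gamma$ be a path system and $\gamma$ a path. If there is $C$ with $\varrho_\Gamma(\gamma(s),\gamma(t))\le CL(\gamma|_{[s,t]})$ for all $s<t$, then $\gamma\in\Gamma$.
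\end{Prop}

\begin{proof}
Cut $\gamma$ into pieces of length at most $\eps$. Replace each piece by a shortest path in $\Gamma$ with the same endpoints and the same parameter interval. The resulting path is in $\Gamma$, has length at most $CL(\gamma)$, and is uniformly $(C+1)\eps$-close to $\gamma$. Now apply (P3).
\end{proof}

Paths which meet an exceptional set only countably often were used for Lipschitz functions by Leobacher and Steinicke \cite{LS22}. They are the simplest members of $\Gamma_\Omega$.

\begin{Prop}\label{prop:countable}
Every path $\gamma$ for which $\gamma^{-1}(\partial\Omega)$ is countable belongs to $\Gamma_\Omega$.
\end{Prop}

\begin{proof}
Let $P$ be the set of parameters which have no relative neighbourhood $[s,t]$ with $\gamma|_{[s,t]}\in\Gamma_\Omega$. It is closed and countable. If $[s,t]$ misses $P$, then $\gamma|_{[s,t]}\in\Gamma_\Omega$ by compactness and (P2). By (P1) and (P3) the same is true if only $(s,t)$ misses $P$. Using (P2) once more, we see that $P$ has no isolated point. Hence $P$ is empty.
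\end{proof}

For continuous $F:K\to\R^d$ let $\int_\gamma F=\int_a^b\la F\circ\gamma,d\gamma\ra$. If $\gamma_n\to\gamma$ uniformly with bounded lengths, then
\begin{equation}\label{eq:cont}
\int_{\gamma_n}F\to\int_\gamma F .
\end{equation}
Indeed, $F\circ\gamma_n\to F\circ\gamma$ uniformly, and the Riemann--Stieltjes sums for $\int\la F\circ\gamma,d\gamma_n\ra$ converge uniformly in $n$.

Let $X=C(K)\times C(K,\R^d)$ with the norm $\|f\|_K+\|F\|_K$. For a path system $\Gamma$ we denote by $\J(\Gamma)$ the closed subspace of all $(f,F)\in X$ such that
\begin{equation}\label{eq:ftc}
f(\gamma(b))-f(\gamma(a))=\int_\gamma F
\end{equation}
for every $\gamma:[a,b]\to K$ in $\Gamma$. It contains the \emph{smooth jets} $(\varphi|_K,d\varphi|_K)$, $\varphi\in C^\infty(\R^d)$. A pair belongs to $\J(\Gamma)$ exactly if, for each Lipschitz path $\gamma\in\Gamma$, the function $f\circ\gamma$ is absolutely continuous with derivative $\la F\circ\gamma,\dot\gamma\ra$. Consequently, $\J(\Gamma)$ contains with $(f,F)$ also $(\chi\circ f,(\chi'\circ f)F)$ for every $\chi\in C^1(\R)$.

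\begin{Prop}\label{prop:ftc}
The map $f\mapsto(f,df)$ is a bijection from $\CO$ onto $\J(\Gamma_\Omega)$.
\end{Prop}

\begin{proof}
Let $f\in\CO$. The paths all of whose subpaths satisfy \eqref{eq:ftc} with $F=df$ form a path system, by \eqref{eq:cont}. It contains the paths in $\Omega$, and hence it contains $\Gamma_\Omega$. Conversely, \eqref{eq:ftc} for the segments in $\Omega$ shows that $f$ is differentiable in $\Omega$ with derivative $F$.
\end{proof}

We give $\CO$ the norm of $X$, which makes it a Banach space.

\section{Decomposition of charges}

Let $\Gamma$ be a path system on $K$. For $N\in\N$, the set $\Gamma[N]$ of all $1$-Lipschitz paths $[0,N]\to K$ in $\Gamma$ is a compact metric space for the uniform distance. Measures on $\Gamma[N]$ are always finite, positive Borel measures.

A \emph{charge} is an $\R^d$-valued measure $T$ on $K$. We write $\la T,F\ra$ for its action on $F\in C(K,\R^d)$, and $\|\cdot\|$ for the total variation norm of charges and of scalar measures. A measure $\nu$ on $\Gamma[N]$ defines a charge $T_\nu$ and a functional $\Phi_\nu\in X'$ by
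\begin{align*}
\la T_\nu,F\ra&=\int\Big(\int_\gamma F\Big)d\nu(\gamma),\\
\Phi_\nu(f,F)&=\int\Big(f(\gamma(0))-f(\gamma(N))+\int_\gamma F\Big)d\nu(\gamma).
\end{align*}
Both integrands are continuous in $\gamma$ by \eqref{eq:cont}. Since $\Phi_\nu$ vanishes on smooth jets, the distributional divergence of $T_\nu$ is the measure
\begin{equation}\label{eq:div}
\dive T_\nu=\int(\delta_{\gamma(0)}-\delta_{\gamma(N)})\,d\nu(\gamma).
\end{equation}
Thus $\Phi_\nu$ depends only on $T_\nu$, and its norm is $\max\{\|\dive T_\nu\|,\|T_\nu\|\}$.

We always have $\|T_\nu\|\le\int L\,d\nu$. The left side can be much smaller, because paths running through the same region in different directions cancel. Smirnov's theorem \cite{Smi94} (see also \cite{PS13,RW24}) provides another representation, without cancellation, by paths in $K$. We need one by paths in $\Gamma$.

\begin{Thm}\label{thm:switch}
Let $\nu$ be a measure on $\Gamma[1]$ and $T=T_\nu$. For every $N\in\N$ there is a measure $\pi$ on $\Gamma[N]$ such that
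\[
T_\pi=T,\qquad \int L\,d\pi=\|T\|,\qquad \|\pi\|\le\frac{\|\dive T\|}2+\frac{\|\nu\|}N .
\]
\end{Thm}

The idea is to follow one of the given paths for a short time, then to choose at random a new one through the point reached, and so on. All paths obtained in this way are in $\Gamma$. By the law of large numbers, their limits move with the mean velocity, in which the cancellation has already taken place. Making a measure on paths Markovian at finitely many times, and passing from a Markov chain to its drift, are known devices in probability, see for instance \cite{BJ22} and \cite{Kur70}.

\begin{proof}
We may assume $\nu\ne0$. Paths are extended to $\R$ by constants on both sides. Let $\dive T=\mu^+-\mu^-$ be the Jordan decomposition. By \eqref{eq:div}, both parts have the mass $q=\|\dive T\|/2$. Put $\kappa=q^{-1}\mu^-\otimes\mu^+$, and $\kappa=0$ if $q=0$. We fix $n\in\N$ until the last step.

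\smallskip
\emph{Step 1. A stationary Markov chain.} Consider the disjoint union
\[
M=\big([-1/n,1]\times\Gamma[1]\big)\sqcup(K\times K),
\]
and the measure $\lambda$ on $M$ which equals $dt\otimes\nu$ on the first part and $\kappa/n$ on the second. Its mass is $c_n=(1+1/n)\|\nu\|+q/n$. An element $z=(t,\gamma)$ of the first part is called a \emph{piece} and stands for the path $\gamma|_{[t,t+1/n]}\in\Gamma$. Its beginning, end and velocity are
\[
b(z)=\gamma(t),\qquad e(z)=\gamma(t+1/n),\qquad v(z)=n\big(e(z)-b(z)\big).
\]
An element $z=(x,y)$ of the second part is called a \emph{jump}, and we put $b(z)=x$, $e(z)=y$ and $v(z)=0$. In both cases $|v|\le1$. For each $\gamma\in\Gamma[1]$ we have
\[
\int_{-1/n}^1\big(\delta_{\gamma(t)}-\delta_{\gamma(t+1/n)}\big)dt=\frac1n\big(\delta_{\gamma(0)}-\delta_{\gamma(1)}\big).
\]
The image measures of $\lambda$ therefore satisfy
\[
b_*\lambda-e_*\lambda=\tfrac1n\dive T+\tfrac1n(\mu^--\mu^+)=0 .
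\]
Let $\theta=b_*\lambda=e_*\lambda$. We disintegrate $\lambda=\int\lambda_x\,d\theta(x)$ with a Borel family of probability measures $\lambda_x$, carried by $b^{-1}(x)$ for $\theta$-almost all $x$.

Let $Z_1,\dots,Z_{nN}$ be the Markov chain in $M$ for which $Z_1$ has the law $\lambda/c_n$ and $Z_{k+1}$, given $Z_1,\dots,Z_k$, has the law $\lambda_{e(Z_k)}$. Since $e_*\lambda=\theta$, induction shows that every $Z_k$ has the law $\lambda/c_n$ and that $b(Z_{k+1})=e(Z_k)$ almost surely. The number $J$ of jumps among the $Z_k$ satisfies
\begin{equation}\label{eq:jumps}
\EE J=Nq/c_n .
\end{equation}

\smallskip
\emph{Step 2. Measures on $\Gamma[N]$.} We assign the time interval $[(k-1)/n,k/n]$ to $Z_k$. The jumps split the chain into at most $J+1$ maximal blocks of consecutive pieces. Concatenating the pieces of a block on their time intervals and extending by constants gives an element of $\Gamma[N]$, which we call a \emph{run}. For each of the finitely many patterns of pieces and jumps, the runs depend continuously on the $Z_k$. We can thus define a measure $\pi_n$ on $\Gamma[N]$ by
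\[
\int H\,d\pi_n=\frac{c_n}N\,\EE\sum_{\beta\text{ run}}H(\beta),\qquad H\in C(\Gamma[N]).
\]
By \eqref{eq:jumps},
\begin{equation}\label{eq:mass}
\|\pi_n\|\le q+c_n/N .
\end{equation}
Each piece of the chain lies in exactly one run, and each of the $nN$ variables $Z_k$ has the law $\lambda/c_n$. With Fubini's theorem this gives
\begin{equation}\label{eq:same}
\la T_{\pi_n},F\ra=n\int\int_{-1/n}^1\int_t^{t+1/n}\la F(\gamma(s)),\dot\gamma(s)\ra\,ds\,dt\,d\nu(\gamma)=\la T,F\ra .
\end{equation}

\smallskip
\emph{Step 3. The mean velocity.} Let $w(x)=\int v\,d\lambda_x$, and let $R_n$ be the charge with density $w$ with respect to $\theta$. Then
\[
\la R_n,F\ra=\int_M\la F\circ b,v\ra\,d\lambda
=\int\int_{-1/n}^1\big\la F(\gamma(t)),n(\gamma(t+\tfrac1n)-\gamma(t))\big\ra\,dt\,d\nu(\gamma).
\]
Lipschitz paths are differentiable almost everywhere, so dominated convergence yields
\begin{equation}\label{eq:drift}
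\|R_n-T\|\le\int\int_{-1/n}^1\big|n(\gamma(t+\tfrac1n)-\gamma(t))-\dot\gamma(t)\big|\,dt\,d\nu(\gamma)\to0
\end{equation}
as $n\to\infty$. Moreover, $\EE|w(b(Z_k))|=\|R_n\|/c_n$ for all $k$.

The vectors $D_k=v(Z_k)-w(b(Z_k))$ satisfy $|D_k|\le2$. For $k\ge2$ we have $b(Z_k)=e(Z_{k-1})$, and hence $\EE(D_k\mid Z_1,\dots,Z_{k-1})=0$. Thus the $D_k$ are pairwise orthogonal in $L^2$, and for every set $I$ of indices
\begin{equation}\label{eq:lln}
\EE\Big|\sum_{k\in I}D_k\Big|\le2\sqrt{\#I}.
\end{equation}

\smallskip
\emph{Step 4. Inscribed polygons.} Let $p$ be a divisor of $n$, and consider the continuous function
\[
L_p(\beta)=\sum_{j=1}^{pN}\big|\beta(j/p)-\beta((j-1)/p)\big|
\]
on $\Gamma[N]$. Let $I_j$ be the set of the $n/p$ indices whose time intervals make up $[(j-1)/p,j/p]$. If no $Z_k$ with $k\in I_j$ is a jump, then one run has the increment $\frac1n\sum_{k\in I_j}v(Z_k)$ over this interval, and all other runs are constant there. Otherwise the norms of the increments of all runs add up to at most $1/p$, because the runs are $1$-Lipschitz and move at different times. The second case occurs for at most $J$ values of $j$. Hence
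\[
\sum_{\beta\text{ run}}L_p(\beta)\le\frac Jp+\frac1n\sum_{k=1}^{nN}|w(b(Z_k))|+\frac1n\sum_{j=1}^{pN}\Big|\sum_{k\in I_j}D_k\Big| .
\]
We take expectations, multiply by $c_n/N$, and use \eqref{eq:jumps} and \eqref{eq:lln} to get
\begin{equation}\label{eq:polygon}
\int L_p\,d\pi_n\le\frac qp+\|R_n\|+2c_n\sqrt{p/n}.
\end{equation}

\smallskip
\emph{Step 5. The limit.} Now let $n$ and $p$ be powers of $2$. We have $c_n\to\|\nu\|$. By \eqref{eq:mass} and the compactness of $\Gamma[N]$, a subsequence of $(\pi_n)$ converges weak$^*$ to a measure $\pi$ on $\Gamma[N]$ with $\|\pi\|\le q+\|\nu\|/N$. From \eqref{eq:same} we get $T_\pi=T$. For fixed $p$, \eqref{eq:drift} and \eqref{eq:polygon} give $\int L_p\,d\pi\le q/p+\|T\|$. Since $L_p$ increases to $L$ as $p\to\infty$, we obtain $\int L\,d\pi\le\|T\|$. The opposite inequality follows from $T_\pi=T$.
\end{proof}

The theorem allows us to describe all linear relations satisfied by $\J(\Gamma)$.

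\begin{Prop}\label{prop:annih}
A functional $\Phi\in X'$ vanishes on $\J(\Gamma)$ if and only if $\Phi=\Phi_\nu$ for some measure $\nu$ on $\Gamma[1]$.
\end{Prop}

\begin{proof}
Let $V$ be the set of these $\Phi_\nu$. It is a linear space, since reversing the paths changes the sign of $\Phi_\nu$. Up to parametrization, every path in $\Gamma$ is a finite concatenation of members of $\Gamma[1]$. Taking Dirac measures for $\nu$, we see that $\J(\Gamma)$ is the common kernel of the elements of $V$. By the bipolar theorem it remains to prove that $V$ is weak$^*$ closed. By the Krein--\v Smulian theorem, it suffices to prove this for $V\cap B$, where $B$ is the closed unit ball of $X'$.

Let $\Phi_\nu\in B$. Theorem~\ref{thm:switch} with $N\ge\|\nu\|$ gives a measure $\pi$ on $\Gamma[N]$ with $\Phi_\pi=\Phi_\nu$, $\int L\,d\pi\le1$ and $\|\pi\|\le2$. For $\beta\in\Gamma[N]$ let $\tilde\beta$ be its parametrization by arclength, extended to $[0,\infty)$ by a constant. The functions $\beta\mapsto L(\beta|_{[0,t]})$ are lower semicontinuous, so that the maps
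\[
A_j:\Gamma[N]\to\Gamma[1],\qquad A_j\beta=\tilde\beta(j+\cdot)|_{[0,1]},
\]
are Borel. The measure $\nu'=\sum_{j=0}^{N-1}(A_j)_*(\pi|_{\{L>j\}})$ on $\Gamma[1]$ satisfies $\Phi_{\nu'}=\Phi_\pi$ and $\|\nu'\|\le\int(L+1)\,d\pi\le3$.

Hence $V\cap B=W\cap B$, where $W=\{\Phi_{\nu'}:\|\nu'\|\le3\}$. The set $W$ is weak$^*$ compact, being the continuous image of a weak$^*$ compact set of measures on $\Gamma[1]$.
\end{proof}

\section{Distance and density}

We can now show that the mean value inequality for $\J(\Gamma)$ is sharp at every pair of points.

\begin{Thm}\label{thm:dist}
For every path system $\Gamma$ on $K$ and all $x,y\in K$,
\[
\varrho_\Gamma(x,y)=\sup\{f(y)-f(x):(f,F)\in\J(\Gamma),\ \|F\|_K\le1\}.
\]
In particular, $\varrho_\Omega(x,y)=\sup\{f(y)-f(x):f\in\CO,\ \|df\|_K\le1\}$.
\end{Thm}

\begin{proof}
Let $r$ be the supremum. By \eqref{eq:ftc} we have $r\le\varrho_\Gamma(x,y)$. For the converse we may assume $x\ne y$ and $r<\infty$. By homogeneity, $|f(y)-f(x)|\le r\|F\|_K$ on $\J(\Gamma)$. Thus $F\mapsto f(y)-f(x)$ is a well-defined functional of norm at most $r$ on a subspace of $C(K,\R^d)$. The theorems of Hahn--Banach and Riesz give a charge $T$ with $\|T\|\le r$ and
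\[
f(x)-f(y)+\la T,F\ra=0\quad\text{for all }(f,F)\in\J(\Gamma).
\]
By Proposition~\ref{prop:annih}, $T=T_\nu$ for a measure $\nu$ on $\Gamma[1]$, and $\dive T=\delta_x-\delta_y$. For $0<\eps<1$ and large $N$, Theorem~\ref{thm:switch} gives a measure $\pi$ on $\Gamma[N]$ with $T_\pi=T$, $\int L\,d\pi\le r$ and $\|\pi\|\le1+\eps$. Evaluating \eqref{eq:div} for $\pi$ on $\{x\}$ and on $\{y\}$, we find that both $\{\beta:\beta(0)=x\}$ and $\{\beta:\beta(N)=y\}$ have measure at least $1$. Their intersection has measure at least $1-\eps$, and therefore $(1-\eps)\varrho_\Gamma(x,y)\le r$.
\end{proof}

For $\Gamma=\Gamma_K$ the formula can also be obtained by smoothing distance functions on neighbourhoods of $K$, as in \cite[Theorem 2.3.9]{Hor90} and \cite[Section 3]{FLW20}. For general lower semicontinuous metrics on compact spaces, results of Matou\v skov\'a \cite{Mat00} and Ben Yaacov \cite{BY13} recover the distance from continuous Lipschitz functions. The point of Theorem~\ref{thm:dist} is the continuity of $F$.

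\begin{Cor}\label{cor:ftc}
A path belongs to $\Gamma_\Omega$ if and only if the fundamental theorem of calculus holds on each of its subpaths for every $f\in\CO$.
\end{Cor}

\begin{proof}
One direction is Proposition~\ref{prop:ftc}. If $\gamma$ has the stated property, Theorem~\ref{thm:dist} gives $\varrho_\Omega(\gamma(s),\gamma(t))\le L(\gamma|_{[s,t]})$, and Proposition~\ref{prop:recover} applies.
\end{proof}

The next statement is implicit in the proof of \cite[Theorem 4.2]{FLW20}. We give that argument with the results of Section 3 in place of Smirnov's theorem.

\begin{Prop}\label{prop:smooth}
For every compact set $K$, the smooth jets are dense in $\J(\Gamma_K)$.
\end{Prop}

\begin{proof}
For a closed ball $Q$ this follows by dilation and convolution. Let $Q\supseteq K$, and let $\Phi\in X'$ vanish on the smooth jets. Regarded as a functional on pairs defined on $Q$, it vanishes on $\J(\Gamma_Q)$. By Proposition~\ref{prop:annih} and Theorem~\ref{thm:switch}, $\Phi=\Phi_\pi$ for a measure $\pi$ on $\Gamma_Q[1]$ with $\int L\,d\pi=\|T_\pi\|$.

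Put $\chi=\max\{0,1-\dist(\cdot,K)\}$. As $T_\pi$ is carried by $K$, we have $\la T_\pi,F\ra=\la T_\pi,\chi F\ra$ for all $F$, and so
\[
\int\int_0^1|\dot\beta|\,dt\,d\pi(\beta)=\|T_\pi\|\le\int\int_0^1(\chi\circ\beta)\,|\dot\beta|\,dt\,d\pi(\beta).
\]
Hence $\pi$-almost every $\beta$ is locally constant on $\beta^{-1}(Q\setminus K)$. Such a path is constant or lies in $K$. It follows that $\Phi$ vanishes on $\J(\Gamma_K)$, and the Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{Thm}\label{thm:dense}
The space $\Cr$ is dense in $\CO$ if and only if $\Gamma_\Omega=\Gamma_K$.
\end{Thm}

\begin{proof}
Sufficiency follows from Propositions~\ref{prop:ftc} and~\ref{prop:smooth}. If $\Cr$ is dense, then \eqref{eq:ftc} holds for all $f\in\CO$ on all paths in $K$, and we apply Corollary~\ref{cor:ftc}.
\end{proof}

\section{Comparison}

We first put Theorem~\ref{thm:dist} into the two forms in which it will be used.

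\begin{Prop}\label{prop:test}
If $0<r<\varrho_\Gamma(x,y)$, there is $(f,F)\in\J(\Gamma)$ with
\[
f(x)=0,\qquad f(y)=r,\qquad\|f\|_K\le2r,\qquad\|F\|_K\le1 .
\]
For $\Gamma=\Gamma_K$ it can be chosen to be a smooth jet.
\end{Prop}

\begin{proof}
Theorem~\ref{thm:dist} gives $(g,G)\in\J(\Gamma)$ with $\|G\|_K<1$ and $g(y)-g(x)>r$. For $\Gamma=\Gamma_K$ we can take a smooth jet, by Proposition~\ref{prop:smooth}. After subtracting a constant and multiplying by a factor in $(0,1)$ we have $g(x)=0$ and $g(y)=r$. Now compose with a smooth function $\chi$ such that $|\chi|\le2r$, $|\chi'|\le1$, and $\chi(t)=t$ on $[0,r]$.
\end{proof}

\begin{Prop}\label{prop:ubp}
Let $P$ be a set of pairs of distinct points of $K$. Assume that $|f(y)-f(x)|/|y-x|$ is bounded on $P$ for each $f\in\CO$. Then there is $C>0$ such that $\varrho_\Omega(x,y)\le C|x-y|$ for all $(x,y)\in P$ with $|x-y|<1/C$.
\end{Prop}

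\begin{proof}
The uniform boundedness principle gives $A>0$ such that
\[
|f(y)-f(x)|\le A|x-y|\,(\|f\|_K+\|df\|_K)
\]
for all $f\in\CO$ and $(x,y)\in P$. For $0<r<\min\{\varrho_\Omega(x,y),1\}$ we insert the function from Proposition~\ref{prop:test} and get $r\le3A|x-y|$. Thus $\min\{\varrho_\Omega(x,y),1\}\le3A|x-y|$, and $C=3A$ works.
\end{proof}

This leads to the main result. The implication from (d) to (b) is Whitney's argument \cite{Whi34b}, applied to the larger family of paths.

\begin{Thm}\label{thm:main}
For a bounded open set $\Omega\subseteq\R^d$ with closure $K$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\CO=\Cr$.
\item $\CO[m]=\Cr[m]$ for all $m\in\N\cup\{\infty\}$.
\item Every $f\in\CO$ is Lipschitz continuous on $K$.
\item There are $C,\delta>0$ such that any $x,y\in K$ with $|x-y|<\delta$ are joined by a path in $\Gamma_\Omega$ of length at most $C|x-y|$.
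\end{enumerate}
\end{Thm}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c). By Proposition~\ref{prop:ubp}, (c) implies (d).

Assume (d), and let $f\in\CO[m]$ with $m<\infty$. Let $\omega$ be a common increasing modulus of continuity on $K$ of the derivatives of order $m$. Fix $x,y\in K$ with $|x-y|<\delta$ and a path $\gamma$ as in (d). Put
\[
g(z)=f(z)-\sum_{|\alpha|\le m}\frac{\partial^\alpha f(x)}{\alpha!}(z-x)^\alpha,\qquad
M_k=\max_{|\alpha|=k}\ \sup_t|\partial^\alpha g(\gamma(t))| .
\]
Then $M_m\le\omega(C|x-y|)$. For $|\alpha|<m$, the function $\partial^\alpha g$ belongs to $\CO$ and vanishes at $x$. Proposition~\ref{prop:ftc} therefore gives $M_k\le\sqrt d\,L(\gamma)M_{k+1}$ for $k<m$. It follows that
\[
|\partial^\alpha g(y)|\le\big(\sqrt d\,C|x-y|\big)^{m-|\alpha|}\,\omega(C|x-y|)\qquad(|\alpha|\le m).
\]
So these Taylor remainders are $o(|x-y|^{m-|\alpha|})$, uniformly on $K$. This is the hypothesis of Whitney's extension theorem \cite{Whi34a}, which yields $f\in\Cr[m]$. If $f\in\CO[\infty]$, the estimates hold in every order, and the same theorem gives an extension in $C^\infty(\R^d)$.
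\end{proof}

\begin{Rmk}\label{rmk:unbounded}
The spaces and the family $\Gamma_\Omega$ can be defined in the same way for an unbounded open set. Then (a) and (b) are equivalent to the local form of (d): every $\xi\in\overline\Omega$ has a neighbourhood in $\overline\Omega$ on which $\varrho_\Omega(x,y)\le C_\xi|x-y|$. The proof of sufficiency is unchanged, since Whitney's theorem for closed sets only needs locally uniform estimates. For the necessity let $U=\Omega\cap B(\xi,2)$, and let $\varphi$ be a test function on $B(\xi,2)$ equal to $1$ on $B(\xi,1)$. If $f\in C^1_U(\overline U)$, then (a) applies to $\varphi f$, extended by zero. So $f$ is Lipschitz on $\overline\Omega\cap B(\xi,1)$. Now use Proposition~\ref{prop:ubp} for $U$ and the inclusion $\Gamma_U\subseteq\Gamma_\Omega$.
\end{Rmk}

The pointwise version of (d) governs the second inclusion in \eqref{eq:three}. This turns the sufficient condition of \cite[Proposition 5.4]{FLW20} into a characterization.

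\begin{Thm}\label{thm:pointwise}
We have $\CO=C^1(K)$ if and only if
\[
\limsup_{y\to x}\frac{\varrho_\Omega(x,y)}{|x-y|}<\infty\quad\text{for every }x\in K.
\]
\end{Thm}

\begin{proof}
For the necessity apply Proposition~\ref{prop:ubp} to $P=\{x\}\times(K\setminus\{x\})$. Conversely, let $f\in\CO$, and let $\gamma\in\Gamma_\Omega$ join $x$ to $y$ with $L(\gamma)\le C_x|x-y|$. By Proposition~\ref{prop:ftc}, $f(y)-f(x)-\la df(x),y-x\ra$ is the integral of $df-df(x)$ along $\gamma$. This is $o(|y-x|)$ because $df$ is continuous at $x$.
\end{proof}

It remains to treat the first inclusion, for an arbitrary compact set $K$. There are two ways to compare the values of a function in $C^1(K)$ at points $x,y$ near $\xi$. One can follow a path from $x$ to $y$, or one can use the differentiability at $\xi$. Accordingly we define
\[
\sigma(\xi)=\limsup_{\substack{x,y\to\xi\\ x,y\in K,\ x\ne y}}\frac{\min\{\varrho_K(x,y),\ |x-\xi|+|y-\xi|\}}{|x-y|},
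\]
with $\sigma(\xi)=0$ at isolated points. This takes the place of the gap-structure function by which the case $d=1$ is settled in \cite[Theorem 6.1]{FLW20}.

\begin{Thm}\label{thm:compact}
For a compact set $K\subseteq\R^d$ the following are equivalent.
\begin{enumerate}[(a)]
\item $C^1(K)=\Cr$.
\item Every $f\in C^1(K)$ is Lipschitz continuous.
\item $\sigma(\xi)<\infty$ for all $\xi\in K$.
\end{enumerate}
\end{Thm}

\begin{proof}
Assume (c), and let $f\in C^1(K)$ have the continuous derivative $df$. Fix $\xi\in K$ and $\eps>0$, and put $g=f-f(\xi)-\la df(\xi),\cdot-\xi\ra$. There is $r>0$ such that $|g(z)|\le\eps|z-\xi|$ and $|dg(z)|\le\eps$ on $K\cap B(\xi,3r)$. For $x,y\in K\cap B(\xi,r)$ we claim that
\[
|g(y)-g(x)|\le\eps\min\{\varrho_K(x,y),\ |x-\xi|+|y-\xi|\}.
\]
The bound by the second term is clear. If the first term is the smaller one, a shortest path from $x$ to $y$ stays in $B(\xi,3r)$, and we use the mean value inequality $|g(y)-g(x)|\le L(\gamma)\sup_\gamma|dg|$ of \cite[Proposition 2.1]{FLW20}. Since $\sigma(\xi)<\infty$ and $df$ is continuous, we conclude that
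\[
\frac{f(y)-f(x)-\la df(x),y-x\ra}{|y-x|}\to0\quad\text{as }x,y\to\xi .
\]
By compactness this quotient tends to $0$ uniformly as $|x-y|\to0$. Whitney's extension theorem gives (a), and (a) implies (b).

Now let $\sigma(\xi)=\infty$. We choose $x_n\ne y_n$ in $K$, with $x_n$ at least as far from $\xi$ as $y_n$, such that $r_n=|x_n-\xi|$ and $s_n=|x_n-y_n|$ satisfy
\[
\varrho_K(x_n,y_n)>n^2s_n,\qquad r_n>4n^2s_n,\qquad r_{n+1}<r_n/4 .
\]
The closed balls $B_n=\overline B(x_n,r_n/2)$ are pairwise disjoint and accumulate only at $\xi$. Proposition~\ref{prop:test} gives $g_n\in C^\infty(\R^d)$ with $g_n(x_n)=0$, $g_n(y_n)=n^2s_n$, $\|g_n\|_K\le r_n$ and $\|dg_n\|_K\le1$. Let $0\le\varphi\le1$ be a test function on $B(0,1/2)$ equal to $1$ on $B(0,1/4)$, and put
\[
f(z)=\sum_{n}\frac1n\,\varphi\Big(\frac{z-x_n}{r_n}\Big)g_n(z).
\]
This function is smooth on $\R^d\setminus\{\xi\}$ and vanishes outside the balls. On $K\cap B_n$ we have $|df|\le(1+\sup|d\varphi|)/n$ and $|f(z)|\le r_n/n\le2|z-\xi|/n$. Hence $f\in C^1(K)$ with $df(\xi)=0$. But $f(y_n)-f(x_n)=ns_n$, so (b) fails.
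\end{proof}

\begin{Cor}\label{cor:bilip}
Let $h:K\to K'$ be a bi-Lipschitz bijection between compact subsets of $\R^d$. Then $C^1(K)=\Cr$ holds if and only if it holds for $K'$. If $K=\overline\Omega$ and $\Omega'=h(\Omega)$, the same is true for the equalities $\CO=\Cr$ and $\CO=C^1(K)$, and for the density of $\Cr$ in $\CO$.
\end{Cor}

\begin{proof}
The set $\Omega'$ is open by invariance of domain. Composition with $h$ or $h^{-1}$ changes lengths by a bounded factor and maps path systems to path systems. Thus $h$ maps $\Gamma_K$ onto $\Gamma_{K'}$ and $\Gamma_\Omega$ onto $\Gamma_{\Omega'}$, and it preserves the conditions of Theorems~\ref{thm:dense}, \ref{thm:main}, \ref{thm:pointwise} and~\ref{thm:compact}.
\end{proof}

\section{Two planar examples}

We finally show that condition (d) of Theorem~\ref{thm:main} cannot be simplified in the ways one might expect. We call $\Omega$ an \emph{extension set} if it satisfies the conditions of that theorem.

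To obtain examples in which $\Omega$ is the interior of its closure, we remove small discs, as in Sauter's example in \cite[Section 2]{FLW20}. Let $\Omega\subseteq\R^2$ be bounded and open. By \emph{holes} in $\Omega$ we mean a sequence of open discs $B_j$, locally finite in $\Omega$, whose closed concentric doubles $2\overline B_j$ are pairwise disjoint and contained in $\Omega$. Their radii tend to $0$. The set $\Omega'=\Omega\setminus\bigcup\overline B_j$ is open, its closure is $K'=K\setminus\bigcup B_j$, and it is connected if $\Omega$ is. If the holes accumulate at every point of $\partial\Omega$ which is interior to $K$, then $\Omega'$ is the interior of $K'$.

\begin{Prop}\label{prop:holes}
If $\Omega$ is an extension set, so is $\Omega'$.
\end{Prop}

\begin{proof}
A $C^1$-function $g$ on the closed annulus $A_j=2\overline B_j\setminus B_j$ has a $C^1$-extension to $2\overline B_j$ whose derivative is bounded by $c\|dg\|_{A_j}$. By scaling, $c$ does not depend on $j$. Given $f\in C^1_{\Omega'}(K')$, we apply this to the difference of $f$ and its affine Taylor polynomial at a point of $A_j$. In this way $f$ is extended into all holes. The oscillations of the extension and of its derivative on $2\overline B_j$ tend to $0$, because $df$ is uniformly continuous on $K'$. The extension therefore belongs to $\CO=C^1(\R^2|K)$.
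\end{proof}

\begin{Ex}\label{ex:lip}
There are an extension set $\Omega\subseteq\R^2$, equal to the interior of its closure $K$, and a continuous function $u$ on $K$ which is locally $2$-Lipschitz on $\Omega$ but not Lipschitz on $K$.
\end{Ex}

The argument of Proposition~\ref{prop:countable} shows that $u$ changes by at most $2L(\gamma)$ along any path for which $\gamma^{-1}(\partial\Omega)$ is countable. So these paths do not suffice in condition (d).

\begin{proof}
Let $D$ be the open unit disc, $u_0(x)=\sqrt{|x|}$ and $P_0=\{0\}$. Let $(S_n)$ list the nondegenerate segments in $D\setminus\{0\}$ with rational endpoints, each of them infinitely often. For each such segment $S$ fix a bound $M(S)$ for $1+|du_0|$ on a neighbourhood of $S$. We construct finite sets $P_n\supseteq P_{n-1}$, functions $u_n\in C(\overline D)\cap C^1(D\setminus P_n)$, and polygons $\gamma_n$ in $D$ such that
\begin{enumerate}[(i)]
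\item $|u_n(x)-u_{n-1}(x)|\le2^{-n}|x|$ on $\overline D$, and $|du_n|\le|du_{n-1}|+2^{-n}$ on $D\setminus P_n$;
\item $\gamma_n$ is uniformly $1/n$-close to $S_n$, and $L(\gamma_n)\le(2M(S_n)+3)L(S_n)$;
\item $|du_n|<1$ at all points of $\gamma_n$ outside $P_n$.
\end{enumerate}

Suppose that $u_{n-1}$ is given. Translate $S_n$ slightly so that it misses $P_{n-1}$. By (i) we have $|du_{n-1}|\le M=M(S_n)$ near this segment. Divide it into short pieces $[a,a+v]$. For each piece choose $z$ orthogonal to $du_{n-1}(a)$ with $|z|=(M+1)|v|$, and replace the piece by two edges with the increments $v/2+z$ and $v/2-z$. At $a$, the derivatives of $u_{n-1}$ in the corresponding unit directions have modulus less than $1/2$. If the pieces are short enough, we thus get a polygon $\gamma_n$ in $D\setminus P_{n-1}$ which satisfies (ii) and along which the tangential derivative of $u_{n-1}$ has modulus less than $1$.

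Next we remove the normal derivative. Write the trace of $\gamma_n$ as a finite union of segments which meet only at endpoints, and let $P_n$ consist of $P_{n-1}$ and these endpoints. Given $\eps>0$, take a test function $\chi$ on $(-1,1)$ with $\chi(t)=t$ near $0$ and $-\eps\le\chi'\le1$. In euclidean coordinates in which one of the segments is $[0,l]\times\{0\}$, put $\omega(s)=\eta s(l-s)$ and
\[
h(s,t)=\big(s,\ t-\omega(s)\chi(t/\omega(s))\big)\quad\text{on the lens }\{0<s<l,\ |t|<\omega(s)\}.
\]
For small $\eta>0$ the lenses are pairwise disjoint and lie in a fixed compact subset of $D\setminus P_{n-1}$. Let $h$ be the identity outside them. Then $h$ is continuous, maps each lens into itself, and moves points by $O(\eta)$. Off $P_n$ it is smooth with $\|dh\|\le1+\eps+O(\eta)$, and near each open segment it is the orthogonal projection onto that segment. So $u_n=u_{n-1}\circ h$ satisfies (iii). It satisfies (i) if first $\eps$ and then $\eta$ are small enough.

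Let $\Omega$ be the union of the open sets $U_n=\{x\in D\setminus P_n:|du_n(x)|<1\}$. It is dense in $D$, and $\gamma_n\in\Gamma_\Omega$ by (iii) and Proposition~\ref{prop:countable}. By (ii) and (P3), $\Gamma_\Omega$ contains every $S_n$, and hence every segment in $\overline D$. So $\Omega$ is an extension set.

By (i), the $u_n$ converge uniformly to a function $u$ with $|u(x)-\sqrt{|x|}|\le|x|$. For $k\ge n$, the function $u_k$ is $2$-Lipschitz on every disc in $U_n$, and so is $u$. Finally we remove holes which accumulate at all points of $\partial\Omega$ and apply Proposition~\ref{prop:holes}. The origin is a non-isolated point of the resulting compact set, so $u$ is not Lipschitz there.
\end{proof}

Our last result concerns the space of non-empty compact subsets of $\R^2$ with the Hausdorff metric. It excludes every criterion which, like Whitney regularity of the interior, can be written with countably many quantifiers over Borel conditions.

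\begin{Thm}\label{thm:borel}
The compact sets $K\subseteq\R^2$ which are the closure of their interior and satisfy $C^1_{\inte}(K)=C^1(\R^2|K)$ do not form a Borel set. No Borel set agrees with this class even among the closures of bounded domains.
\end{Thm}

\begin{proof}
Let $\Delta\subseteq[0,1]$ be the ternary Cantor set. For a non-empty compact $E\subseteq\Delta$ put $S_E=E\times[0,1]$, and consider the domain $\Omega_E=B(0,3)\setminus S_E$. Choose pairwise disjoint finite sets $Y_n\subseteq\Omega_\Delta$ at Hausdorff distance less than $1/n$ from $S_\Delta$, and holes $B_z$ in $\Omega_\Delta$ centred at the points $z\in\bigcup Y_n$. Define
\[
K_E=\overline B(0,3)\setminus\bigcup_{n}\bigcup\{B_z:z\in Y_n,\ \dist(z,S_E)<1/n\}.
\]
The removed discs accumulate exactly at $S_E$. Hence they are holes in $\Omega_E$, and $K_E$ is the closure of its interior $\Omega_E'$, which is connected. If only the discs with $n\le N$ are removed, we get a Borel function of $E$ with finitely many values. These functions converge pointwise as $N\to\infty$, so $E\mapsto K_E$ is a Borel map.

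Suppose that $E$ is countable. By Proposition~\ref{prop:countable}, $\Gamma_{\Omega_E}$ contains all non-vertical segments in $\overline B(0,3)$, and by (P3) it contains the vertical ones too. Theorem~\ref{thm:main} and Proposition~\ref{prop:holes} give $C^1_{\inte}(K_E)=C^1(\R^2|K_E)$.

Suppose that $E$ is uncountable. Then it carries a probability measure without atoms, with distribution function $c$, say. Let $\psi$ be a test function on $(0,1)$ with $\psi(1/2)=1$. The function $f(s,t)=c(s)\psi(t)$ has the derivative $(0,c(s)\psi'(t))$ on $\Omega_E$, and so $f\in C^1_{\inte}(K_E)$. It maps the set $E\times\{1/2\}\subseteq K_E$ of length zero onto $[0,1]$. Thus it is not Lipschitz and has no $C^1$-extension.

By a theorem of Hurewicz \cite[Theorem 27.5]{Kec95}, the countable compact subsets of $\Delta$ do not form a Borel set. This proves both assertions.
\end{proof}

\end{document}
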